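\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\title{The chiral transition in a weak magnetic background:
Universal finite density effects from charged pions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine how a weak magnetic field $B$ deforms the chiral phase diagram of
any two-flavor theory with an $O(4)$ tricritical point, such as the quark-meson
model. Meson fluctuations are included through an expansion whose parameter
vanishes with $B$ and the quark mass. In the chiral limit, the tricritical point
moves to smaller chemical potential $\mu$ and higher temperature $T$ by an amount
proportional to $|eB|^{1/2}[\ln(1/|eB|)]^{-9/17}$, in place of the $(eB)^2$ of
mean-field theory. The shift of the nearby phase boundary is a universal
function, which we find in closed form. At leading order it changes sign
precisely at the displaced tricritical point, which therefore marks the onset of
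inverse magnetic catalysis. On the first-order line, the critical $\mu$ drops by
$0.0137\,T|eB|^{3/2}/\Delta n$, where $\Delta n$ is the jump in density. For small
quark masses, we calculate the displacement of the critical endpoint for all
values of $|eB|/m_\pi^2$ and show that it is monotonic.
}

\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Whether the chiral transition of QCD turns first order at large baryon density,
and where this happens, is one of the central problems of strongly interacting
matter. The systems in which such densities are reached, heavy-ion collisions
and compact stars, often carry large magnetic fields as well (see the
reviews~\cite{review,endrodi}). For the phase diagram in the plane of
temperature $T$ and quark chemical potential $\mu$, this raises three questions.
In which direction does the field move the critical point, and how fast? Where
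on the phase boundary does the field stop favoring the broken phase and begin to
disfavor it? And which parts of the answers are independent of the model? We
answer them here for weak fields and light quarks.

In Ref.~\cite{AT}, Andersen and Tranberg integrated a truncated functional
renormalization group equation for the quark-meson (QM) model numerically. They
found that the critical temperature $T_c$ grows with $B$ at small $\mu$ and
falls with $B$ above $\mu\approx210$--$225$ MeV, and that the critical point
moves to smaller $\mu$ and higher $T$. The inversion, known as inverse magnetic
catalysis (IMC), also appears in Nambu--Jona-Lasinio (NJL) and holographic
calculations~\cite{inagaki,preis}. The flow equation was later extended by the
Polyakov loop~\cite{ANT} and, at $\mu=0$, by wavefunction
renormalization~\cite{kamikado}.

The authors of Ref.~\cite{ruggieri} followed the critical point of the
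renormalized QM model using Ginzburg--Landau coefficients computed from the quark
loop. It moves to smaller $\mu$ in moderate fields and turns around in strong
ones. Trajectories have also been obtained in local and nonlocal Polyakov-loop
NJL models~\cite{costa,carlomagno,lugones}. These are mean-field calculations,
and they depend on the model and its parameters. Lattice simulations have
established that $T_c$ decreases with $B$ at $\mu=0$ for physical quark
masses~\cite{bali}, and that the transition becomes first order in very strong
fields~\cite{delia}. The sign problem keeps them away from the critical point at
large real $\mu$.

Model-independent results are available deep in the broken phase. In
Refs.~\cite{agasian,andersen}, chiral perturbation theory was used to calculate
the free energy and the condensate at finite $T$ and $B$, and terms nonanalytic
in $B^2$ appear in the chiral limit. Ref.~\cite{agasian} raised the possibility
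that the field changes the order of the transition, and noted that this cannot be
decided without treating the fluctuation region. In Ref.~\cite{fedorov}, the
transition was estimated by equating the pressures of a pion gas and a
quark-gluon plasma. At $B=0$, universal properties of the critical endpoint have
been derived from its proximity to the tricritical point of the massless
theory~\cite{SRS,hatta,pradeep}.

In the present paper, we use the tricritical point to control the fluctuation
region in a magnetic field. Its effective theory is weakly coupled at long
distances~\cite{wegner,stephen,pisarski}, and a weak field probes long distances.
The field gaps the charged pions and leaves a theory of the two neutral mesons
with modified couplings. That gapping some components of an order parameter can
change the order of a transition is familiar from anisotropic
magnets~\cite{domany}. The zero-field flow equations and the one-loop pion free
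energy are also known. To our knowledge, the following consequences are new:
the law~(\ref{tcpshift}) for the motion of the tricritical point; the universal
shift~(\ref{Tshift}) of the phase boundary, which locates the onset of IMC; the
shift~(\ref{CC}) of the first-order line; and the trajectory~(\ref{cepshift}) of
the critical endpoint. They turn the two numerical observations of
Ref.~\cite{AT} into formulas that do not depend on a model or a truncation. They
are asymptotic results of renormalized perturbation theory, and they presuppose
that the tricritical point exists.

The plan is as follows. Sec.~\ref{sec:theory} sets up the effective theory and
its renormalization group. The chiral limit is treated in Sec.~\ref{sec:chiral}
and nonzero quark masses in Sec.~\ref{sec:mass}. We discuss the results and their
limits in Sec.~\ref{sec:conclusion}. The flow equations are derived in
Appendix~\ref{app:flow} and the properties of the pion loop in
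Appendix~\ref{app:loop}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effective theory and the renormalization group}
\label{sec:theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We consider two flavors of equal mass at zero isospin chemical potential, in a
constant external field, and write $b=|eB|$. Our assumption is that for $b=0$ and
massless quarks, the boundary between the homogeneous broken and symmetric phases
has an ordinary $O(4)$ tricritical point $(\mu_t,T_t)$ with $T_t>0$. This means
that the sigma and the pions are the only light static fields there, and that
their couplings flow to the Gaussian fixed point. Such a point is found in the QM
model~\cite{schaefer,AT}. For QCD it is the standard scenario~\cite{SRS}, but has
not been established.

Let $\Lambda$ be the lowest of the remaining scales, such as $T_t$ and the
screening masses of the other fields. We integrate out the quarks, the gluons if
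present, and the nonstatic Matsubara modes. The result is a three-dimensional
theory with weight $\exp(-\int d^3x\,{\cal L})$, where
\begin{align}
{\cal L}&=\frac12(\nabla\sigma)^2+\frac12(\nabla\pi_0)^2
+|(\nabla-ie{\bf A})\pi_+|^2+V(\phi)-h\sigma\;,
\label{lagr}\\
V(\phi)&=\frac r2\phi^2+\frac\lambda4\phi^4+\frac u6\phi^6\;,
\qquad \phi^2=\sigma^2+\pi_0^2+2|\pi_+|^2\;.
\label{pot}
\end{align}
Here $u>0$, and $h$ is proportional to the quark mass. The fields have mass
dimension $1/2$, so $r$, $\lambda$, and $u$ have dimensions $2$, $1$, and $0$.
The coupling to ${\bf A}$ is fixed by gauge invariance and contains no free
parameter.

All operators omitted from Eq.~(\ref{lagr}) have dimension four or more,
counting $b$ as two. For example, the quark loop shifts $r$ and $\lambda$ by
terms of order $b^2/\Lambda^2$ and $b^2/\Lambda^3$. One omitted operator is linear
in the field and needs a comment. At $\mu\neq0$, the axial anomaly generates
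${\bf q}\cdot(\sigma\nabla\pi_0-\pi_0\nabla\sigma)$, with ${\bf q}$ along
${\bf B}$ and $q=O(b/\Lambda)$~\cite{son,tatsumi}. In terms of
$\Sigma=\sigma+i\pi_0$, it combines with the kinetic term to give
\begin{equation}
\frac12|(\nabla+i{\bf q})\Sigma|^2-\frac12q^2|\Sigma|^2\;.
\label{spiral}
\end{equation}
For $h=0$, the rotation $\Sigma\to e^{-i{\bf q}\cdot{\bf x}}\Sigma$ removes
${\bf q}$ from the first term. The broken phase is then a long-wavelength spiral,
and the phase boundary is affected only at order $b^2$. For $h\neq0$, we take $b$
and the squared pion screening mass $m^2$ to zero at a fixed ratio. Then
$q/m\to0$, the condensate remains homogeneous, and the operator gives corrections
of relative size $q^2/m^2$. Thus everything omitted is suppressed, up to
logarithms, by powers of $\sqrt b/\Lambda$ or $m/\Lambda$ relative to the terms
we calculate.

We use minimal subtraction at a scale $\kappa$. The counterterms for $r$,
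$\lambda$, and $u$ do not depend on $b$, and the flow equations are
\begin{equation}
\kappa\frac{du}{d\kappa}=\frac{17}{\pi^2}u^2\;,\qquad
\kappa\frac{d\lambda}{d\kappa}=\frac{8}{\pi^2}u\lambda\;,\qquad
\kappa\frac{dr}{d\kappa}=\frac{3}{4\pi^2}\lambda^2\;.
\label{flow}
\end{equation}
Each right-hand side has relative corrections of order $u$, and the last
equation has a further term of order $u^2r$. The solution is
\begin{equation}
u\simeq\frac{\pi^2}{17\ln(\kappa_0/\kappa)}\;,\qquad
\lambda=\hat\lambda\,u^{8/17}\;,\qquad
r=\hat r-\frac{3\lambda^2}{4u}\;,
\label{sol}
\end{equation}
where $\kappa_0$, $\hat\lambda$, and $\hat r$ are constants of integration. Each
term in the last two expressions is accurate up to a factor $1+O(u)$. Since
$u\to0$ for $\kappa\to0$, we obtain a controlled expansion by choosing $\kappa$
equal to $\sqrt b$ or $m$.

The invariants $\hat r$ and $\hat\lambda$ are smooth functions of $T$ and $\mu$,
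and both vanish at the tricritical point. We write
\begin{equation}
\hat r\simeq a_T(T-T_t)+a_\mu(\mu-\mu_t)\;,\qquad
\hat\lambda=\alpha(\mu_t-\mu)+O\big(\hat r,(\mu-\mu_t)^2\big)\;.
\label{map}
\end{equation}
In the usual phase diagram, the symmetric phase lies at larger $T$ and $\mu$, and
the second-order line lies at $\mu<\mu_t$. This means that $a_T$, $a_\mu$, and
$\alpha$ are positive. These constants and $\kappa_0$ are the only trace of the
microscopic theory.

For $r\sim\kappa^2$ and $\lambda\sim\sqrt u\,\kappa$, rescaling
$\phi\to(\kappa^2/u)^{1/4}\phi$ and ${\bf x}\to{\bf x}/\kappa$ brings out an
overall factor $1/\sqrt u$ in the action. Each loop therefore costs a factor
$\sqrt u$. At $b=h=0$, the broken phase occupies $r<r_c(\lambda,0)$, where
\begin{equation}
r_c(\lambda,0)=
\begin{cases}
\dfrac{3\lambda^2}{16u}\left[1+O(\sqrt u)\right]\;,&\lambda<0\;,\\[3mm]
\dfrac{3\lambda^2}{4\pi^2}\left[\ln\dfrac\kappa\lambda+O(1)\right]\;,&\lambda>0\;.
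\end{cases}
\label{rc0}
\end{equation}
The first line is the first-order transition of the potential~(\ref{pot}), at
which $\phi^2$ jumps from $0$ to $-3\lambda/(4u)$. The second line is the
second-order transition. By dimensional analysis, it lies at $r=O(\lambda^2)$ for
$\kappa=\lambda$, and the logarithm comes from Eq.~(\ref{flow}). We need
Eq.~(\ref{rc0}) for $|\lambda|/\kappa$ between $u$ and $\sqrt u$, where the
running of $u$ and $\lambda$ is covered by the stated errors.

Finally, the field changes the free energy density of a charged pion of mass $m$
by $TF(m^2)$, where
\begin{equation}
F(m^2)=\frac1{(4\pi)^{3/2}}\int_0^\infty\frac{dt}{t^{5/2}}\,e^{-m^2t}K(bt)\;,
\qquad K(y)=1-\frac y{\sinh y}\;.
\label{F}
\end{equation}
Since $K>0$, the function $F$ is positive and decreasing in $m^2$. Its values at
$m=0$ are
\begin{align}
F(0)&=c\,b^{3/2}\;,&
c&=\frac{\zeta(-\frac12,\frac12)}{\sqrt2\,\pi}=0.01370\;,
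\label{cdef}\\
F'(0)&=-\gamma\sqrt b\;,&
\gamma&=-\frac{\zeta(\frac12,\frac12)}{4\sqrt2\,\pi}=0.03404\;,
\label{gdef}
\end{align}
where $\zeta(s,w)$ is the Hurwitz zeta function. For $b\ll m^2$, one has
$F\simeq b^2/(48\pi m)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results in the chiral limit}
\label{sec:chiral}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We set $h=0$ and $\kappa=\sqrt b$, and begin with the region
$\lambda=O(u\sqrt b)$, $r=O(ub)$. All three couplings are then of order $u$ in
units of $\sqrt b$. The lowest eigenvalue of $-(\nabla-ie{\bf A})^2$ is $b$, so
the charged pions are heavy and can be integrated out perturbatively. To first
order in the couplings, this amounts to averaging $V$ over a free massless
charged field, for which
\begin{equation}
\langle|\pi_+|^{2n}\rangle=n!\,G^n\;,\qquad G=F'(0)=-\gamma\sqrt b\;.
\end{equation}
The zero-field tadpole is already contained in the renormalized couplings. Thus
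$G$ is negative: the field suppresses the charged fluctuations. With
$\chi^2=\sigma^2+\pi_0^2$, the averages are
\begin{equation}
\begin{aligned}
\langle\phi^2\rangle&=\chi^2+2G\;,\qquad
\langle\phi^4\rangle=\chi^4+4G\chi^2+8G^2\;,\\
\langle\phi^6\rangle&=\chi^6+6G\chi^4+24G^2\chi^2+48G^3\;.
\end{aligned}
\end{equation}
The neutral fields are therefore described by an $O(2)$ theory with a potential
of the form~(\ref{pot}) and couplings
\begin{equation}
\begin{aligned}
r'&=r-2\gamma\lambda\sqrt b+8\gamma^2ub+O(u^2b)\;,\\
\lambda'&=\lambda-4\gamma u\sqrt b+O(u^2\sqrt b)\;,\\
u'&=u+O(u^2)\;.
\end{aligned}
\label{match}
\end{equation}
The errors contain no large logarithms, since the matching is done at the mass of
the heavy field. Corrections to the gradient terms and higher powers of $\chi$
first arise at order $u^2$.

The $O(2)$ theory is tricritical at $r'=\lambda'=0$, which is the trajectory that
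flows into the Gaussian fixed point (Appendix~\ref{app:flow} with $N=2$). Solving
these two conditions gives
\begin{equation}
\lambda=4\gamma u\sqrt b\,[1+O(u)]\;,\qquad r=O(u^2b)\;.
\label{tcp}
\end{equation}
By Eq.~(\ref{sol}), this means $\hat\lambda\simeq4\gamma u^{9/17}\sqrt b$ and
$\hat r\simeq12\gamma^2ub$. Using Eq.~(\ref{map}), we arrive at our first result:
\begin{equation}
\begin{aligned}
\mu_t(B)-\mu_t&\simeq-\frac{4\gamma}{\alpha}
\left[\frac{2\pi^2}{17\ln(\kappa_0^2/b)}\right]^{9/17}\sqrt b\;,\\
T_t(B)-T_t&\simeq-\frac{a_\mu}{a_T}\left[\mu_t(B)-\mu_t\right]\;.
\end{aligned}
\label{tcpshift}
\end{equation}
The relative corrections are of order $\ln L/L$, where $L=\ln(\kappa_0^2/b)$.
The tricritical point moves to smaller $\mu$ and higher $T$. The direction
follows from the signs $u>0$ and $G<0$ alone. Fluctuations add a positive amount
to the quartic coupling through the sextic vertex, and the field removes part of
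it. An arbitrarily weak field thus turns a piece of the second-order line into a
first-order line.

We next calculate the shift of the phase boundary. Let
\begin{equation}
\ell=\frac{\lambda}{4\gamma u\sqrt b}\simeq\frac{\mu_t-\mu}{\mu_t-\mu_t(B)}\;,
\label{ell}
\end{equation}
so that the old tricritical point is at $\ell=0$ and the new one at $\ell=1$.
Eq.~(\ref{match}) becomes
\begin{equation}
\lambda'=4\gamma u\sqrt b\,(\ell-1)\;,\qquad r'=r-8\gamma^2ub\,(\ell-1)\;.
\end{equation}
The boundary of the $O(2)$ theory has the form~(\ref{rc0}), with a different
coefficient in the second line. That line is of order $u^2b\ln(1/u)$ and can be
dropped at order $ub$. On the first-order side, the condensate is
$\chi^2=O(\sqrt b)$. It changes the squared mass of the charged pions by
$O(ub)\ll b$, so the matching remains valid in both phases. Hence
\begin{equation}
\begin{aligned}
r_c(\lambda,b)&=\gamma^2ub\left[8(\ell-1)+3(\ell-1)^2\theta(1-\ell)+O(\sqrt u)\right]\;,\\
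r_c(\lambda,0)&=\gamma^2ub\left[3\ell^2\theta(-\ell)+O(\sqrt u)\right]\;.
\end{aligned}
\end{equation}
At fixed $\mu$, the difference $\Delta r_c$ of these expressions equals
$a_T\Delta T_c$. The accompanying change of $\lambda$ is smaller than $\lambda$ by
a power of $b$ and can be ignored. This gives our second result,
\begin{equation}
T_c(\mu,B)-T_c(\mu,0)=\frac{\gamma^2ub}{a_T}\left[\Phi(\ell)+O(\sqrt u)\right]\;,
\label{Tshift}
\end{equation}
where
\begin{equation}
\Phi(\ell)=
\begin{cases}
8(\ell-1)\;,&\ell\geq1\;,\\
(\ell-1)(3\ell+5)\;,&0\leq\ell\leq1\;,\\
2\ell-5\;,&\ell\leq0\;.
\end{cases}
\label{Phi}
\end{equation}

The function $\Phi$ is increasing, and its only zero is at $\ell=1$. To leading
order, the field raises $T_c$ where the transition in the field is second order
and lowers it where the transition is first order. The two phase boundaries cross
at the new tricritical point. In particular, the crossing does not occur at a
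fixed chemical potential, but tends to $\mu_t$ according to Eq.~(\ref{tcpshift}).

The coincidence of the two points comes from the cancellation of the terms of
order $ub$ in $r$ in Eq.~(\ref{tcp}). With $n$ real charged components, the same
averaging gives $\lambda'=\lambda+2nuG$ and $r'=r+n\lambda G+n(n+2)uG^2$. The
tricritical point is then at $r=n(n-2)uG^2$, so the cancellation is special to a
single pair $\pi_\pm$. The first correction separates the two points. At
$\ell=1$, the second line of Eq.~(\ref{rc0}) equals
$12\gamma^2u^2b\ln(1/u)/\pi^2+O(u^2b)$. Equating this to $8\gamma^2ub(\ell-1)$
gives
\begin{equation}
\ell_{\rm cross}-\ell_{\rm tricritical}=\frac{3}{2\pi^2}\,u\ln\frac1u+O(u)\;.
\label{split}
\end{equation}
As $\mu$ increases, IMC therefore sets in just before the transition becomes
first order.

We can also read Eq.~(\ref{Tshift}) at a fixed $\mu$ slightly below $\mu_t$. For
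$\ell\geq1$, it says that
\begin{equation}
a_T\Delta T_c\simeq2\gamma\lambda\sqrt b-8\gamma^2ub\;.
\end{equation}
The critical temperature first rises and has a maximum at $\ell=2$, at a field
$b_{\rm max}$. It returns to its zero-field value at $\ell=1$, at the field $b_1$
where the transition becomes first order, and it keeps falling beyond that point.
Since $u$ changes only by a factor $1+O(u)$ over this range,
\begin{equation}
\lim_{\mu\to\mu_t^-}\frac{b_{\rm max}}{b_1}=\frac14\;.
\label{quarter}
\end{equation}
This ratio involves none of the nonuniversal constants.

Further along the first-order line, at $|\lambda|\sim\sqrt{ub}$, the charged
pions are no longer heavier than the neutral fields. There we use the loop
expansion directly. The only one-loop term that depends on $b$ is $F(M^2)$, where
\begin{equation}
M^2(\phi)=\frac{V'(\phi)}\phi=r+\lambda\phi^2+u\phi^4\;.
\label{M}
\end{equation}
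Let the coexisting phases have condensates $\phi_1<\phi_2$ and pion masses $m_1$
and $m_2$. In units of $T$, the free energy density of phase $i$ changes by
$\frac12\phi_i^2\Delta r+F(m_i^2)$. Coexistence is preserved if
\begin{equation}
\Delta r_c=-2\,\frac{F(m_2^2)-F(m_1^2)}{\phi_2^2-\phi_1^2}\,
\left[1+O(\sqrt u)\right]\;.
\label{coex}
\end{equation}
In the chiral limit, $\phi_1=0$, $m_1^2=3\lambda^2/(16u)$,
$\phi_2^2=-3\lambda/(4u)$, and $m_2=0$. Since $F$ is decreasing, $\Delta r_c<0$
for every value of $b/m_1^2$. For $m_1^2\ll b$, Eqs.~(\ref{coex})
and~(\ref{gdef}) give $\Delta r_c=\frac12\gamma\lambda\sqrt b$. This agrees with
the limit $\Phi\simeq2\ell$ of Eq.~(\ref{Phi}), so the two calculations join.

Finally, consider any fixed point of the first-order line at $T>0$, however far
from the tricritical point, at which the symmetric phase has finite screening
lengths. The free energy density of that phase changes by $O(b^2)$. In the broken
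phase, the static Goldstone bosons are described by a three-dimensional nonlinear
sigma model with stiffness $\rho_s$~\cite{hasenfratz}. Its loop expansion is in
powers of $\sqrt b/\rho_s$. The one-loop term is $TF(0)$, and it does not depend
on $\rho_s$. The two-loop term, the heavy fields, and the
spiral~(\ref{spiral}) contribute at order $b^2$. Let $\Delta n$ and
$\Delta{\cal S}$ be the quark number and entropy densities of the symmetric phase
minus those of the broken phase. Equality of the pressures requires
\begin{equation}
\Delta n\,\delta\mu_c+\Delta{\cal S}\,\delta T_c=-c\,T\,b^{3/2}+O(b^2)\;,
\qquad c=0.01370\;.
\label{CC}
\end{equation}
This is our third result. At fixed $T$, the critical chemical potential drops by
$cTb^{3/2}/\Delta n$, and at fixed $\mu$, the critical temperature changes by
$-cTb^{3/2}/\Delta{\cal S}$. The reason is that only the broken phase contains
massless charged particles, and their diamagnetism outweighs every term of order
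$b^2$ at sufficiently weak field. The broken phase retreats at every such point,
whatever the microscopic dynamics.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results at nonzero quark mass}
\label{sec:mass}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

For small $h>0$, the first-order line ends at a critical endpoint. At $b=0$ and
tree level, the endpoint is given by $V'=h$ and
$V''=V'''=0$~\cite{hatta,pradeep}:
\begin{equation}
\lambda_E=-\frac{10}3u\phi_E^2\;,\qquad r_E=5u\phi_E^4\;,\qquad
m^2=\frac h{\phi_E}=\frac83u\phi_E^4\;.
\label{cep0}
\end{equation}
Here $m$ is the pion screening mass at the endpoint, and
$\lambda_E=-5m\sqrt{u/6}$. We choose $\kappa=m$ and keep $z=b/m^2$ fixed.

The sigma is massless at the endpoint, so its soft modes cannot be expanded in
loops. We first check that they do not affect the leading shift. Integrating out
the modes at the scale $m$ leaves a one-component theory. Its potential depends on
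$b$ through the one-loop term $\Delta V=F(M^2(\phi))$, which changes the squared
sigma mass by $O(\sqrt u\,m^2)$. Its quartic coupling is of order
$g_4\sim u\phi_E^2\sim\sqrt u\,m$. The Ising fluctuations displace the critical
squared mass by $O(g_4^2\ln(m/g_4))=O(um^2\ln(1/u))$. Moreover, they depend on $b$
only through couplings that change by a relative amount $\sqrt u$. Their effect
on the field dependence is therefore smaller than that of $\Delta V$ by a factor
$u\ln(1/u)$. Their effect on the linear term, which needs the small quintic
coupling, is suppressed at least as strongly. Hard two-loop terms give relative
corrections of order $\sqrt u$.

We may therefore add $\Delta V$ to $V$ and linearize the conditions $V'=h$ and
$V''=0$ at fixed $h$. The shift of $\phi_E$ drops out because $V''=V'''=0$, and
we find
\begin{equation}
\delta r+\phi_E^2\,\delta\lambda=-\frac{\Delta V'}{\phi_E}\;,\qquad
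\delta r+3\phi_E^2\,\delta\lambda=-\Delta V''\;.
\label{lin}
\end{equation}
At the point~(\ref{cep0}), Eq.~(\ref{M}) gives $dM^2/d\phi=-m^2/\phi_E$ and
$d^2M^2/d\phi^2=2m^2/\phi_E^2$. Thus
\begin{equation}
\Delta V'=-\frac{m^2}{\phi_E}F'\;,\qquad
\Delta V''=\frac{m^4F''+2m^2F'}{\phi_E^2}\;,
\label{dV}
\end{equation}
where primes on $F$ are derivatives with respect to $m^2$. Subtracting the two
equations~(\ref{lin}) and using $m^2/\phi_E^4=8u/3$ yields
\begin{equation}
\delta\lambda=-4u\left(F'+\frac13m^2F''\right)\equiv u\,m\,X(z)\;.
\label{dl}
\end{equation}
The closed form of $F$ in Appendix~\ref{app:loop} gives
\begin{equation}
X(z)=\frac1\pi\left[-\sqrt{\frac z2}\;\zeta\Big(\frac12,\frac{1+z}{2z}\Big)
+\frac1{12\sqrt{2z}}\;\zeta\Big(\frac32,\frac{1+z}{2z}\Big)-\frac76\right]\;.
\label{X}
\end{equation}
The shift $\delta r$ is of second order in $m$ and $\delta\lambda$ is of first
order, so the endpoint moves along the phase boundary. With Eqs.~(\ref{sol})
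and~(\ref{map}), we obtain our fourth result:
\begin{equation}
\begin{aligned}
\mu_E(B)-\mu_E(0)&=-\frac{u^{9/17}\,m}{\alpha}\,X\Big(\frac b{m^2}\Big)
\left[1+O(\sqrt u)\right]\;,\\
T_E(B)-T_E(0)&\simeq-\frac{a_\mu}{a_T}\left[\mu_E(B)-\mu_E(0)\right]\;.
\end{aligned}
\label{cepshift}
\end{equation}
The constant $\alpha$ cancels if we compare with the distance between the
endpoint and the tricritical point at zero field:
\begin{equation}
\frac{\mu_E(0)-\mu_E(B)}{\mu_E(0)-\mu_t}
=\frac{\sqrt{6u}}5\,X\Big(\frac b{m^2}\Big)\left[1+O(\sqrt u)\right]\;,\qquad
u\simeq\frac{\pi^2}{17\ln(\kappa_0/m)}\;.
\label{ratio}
\end{equation}

The two terms in Eq.~(\ref{dl}) have opposite signs. Nevertheless, we prove in
Appendix~\ref{app:loop} that $X$ is positive and strictly increasing for all
$z>0$. The endpoint thus moves monotonically to smaller $\mu$ and higher $T$. The
limiting forms are
\begin{equation}
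X\simeq\frac{z^2}{48\pi}\quad(z\ll1)\;,\qquad\qquad
X\simeq4\gamma\sqrt z-\frac7{6\pi}\quad(z\gg1)\;.
\label{Xlim}
\end{equation}
The second reproduces Eq.~(\ref{tcp}), which was obtained by a different
calculation. The first shows that the coefficient of $(eB)^2$ in $\mu_E$ diverges
in the chiral limit as $m^{-3}\propto h^{-6/5}$, up to logarithms.

The first-order line again shows IMC. Eq.~(\ref{coex}) holds for $h>0$ with
$m_i^2=h/\phi_i$. The phase with the larger condensate has the lighter pions, so
$\Delta r_c<0$. Since $K$ is increasing, the effect grows with $b$. In the
crossover region, outside the Ising critical region, we have
$dM^2/d\phi=(m_\sigma^2-m_\pi^2)/\phi$ with $m_\sigma^2=V''$ and $m_\pi^2=h/\phi$.
The condensate then changes by
\begin{equation}
\frac{\delta\phi}\phi=\frac{|F'(m_\pi^2)|}{\phi^2}
\left(1-\frac{m_\pi^2}{m_\sigma^2}\right)\;.
\label{cond}
\end{equation}
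The field enhances the condensate where the sigma is heavier than the pion and
reduces it where the sigma is lighter. Since $m_\sigma$ vanishes at the endpoint,
the inversion takes place in the crossover region, before the endpoint is
reached. This is the order observed at the physical point in Ref.~\cite{AT}.

For larger quark masses, the terms of order $b^2$ that we have dropped compete
with the pion loop. We close this section by showing that in the renormalized QM
model, at leading order in $1/N_c$, they also give IMC at the endpoint. Let
$s=m_q^2$, where $m_q=g\bar\sigma$ is the constituent quark mass, $g$ is the
Yukawa coupling, and $\bar\sigma$ is the homogeneous condensate. The zero-field
potential is $\Omega=W(s)-H\sqrt s$ with $H>0$. The function $W$ is a quadratic
polynomial plus a quark loop $\omega(s)$ for each flavor, and it is smooth for
$T>0$.

The loop depends on the transverse momentum only through $s+p_\perp^2$, so it can
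be written as $\omega(s)=-\int_0^\infty dp_\perp^2\,\omega'(s+p_\perp^2)$. The
field replaces this integral by a sum over $p_\perp^2=2k|q_fB|$, with weight
$2|q_fB|$ for $k\geq1$ and half of that for $k=0$. By the Euler--Maclaurin
formula, this adds $\frac13(q_fB)^2\omega''(s)$ at leading order. Summing over the
charges $2e/3$ and $-e/3$ gives
\begin{equation}
\delta\Omega=\frac5{54}\,b^2\,W''(s)+O(b^4)\;,
\label{quark}
\end{equation}
up to terms independent of $s$. This confirms that mean-field shifts begin at
order $b^2$. At a critical endpoint, the first three derivatives of $\Omega$
vanish, so $W'''=3H/(8s^{5/2})>0$. The term~(\ref{quark}) therefore favors the
phase with smaller $s$, for any parameters and any quark mass. In the gap
equation, it is equivalent to a reduction of the explicit symmetry breaking. The
same is true of the pion loop, by Eq.~(\ref{dV}) with $\phi_E^2=\bar\sigma^2/T$.
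For $b\ll m^2$, the two reductions are
\begin{equation}
\left.\frac{\delta H}H\right|_{\rm quarks}=-\frac{5\,b^2}{72\,m_q^4}\;,\qquad
\left.\frac{\delta H}H\right|_{\rm pions}=-\frac{T\,b^2}{96\pi\,m^3\bar\sigma^2}\;.
\label{compare}
\end{equation}
They have the same sign, and the ratio of the second to the first is
$3g^2Tm_q^2/(20\pi m^3)$. At the endpoint $m_q^2\propto m$, up to logarithms, so
the pions dominate by a factor of order $1/m^2$ as the chiral limit is approached.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and conclusion}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have calculated the response of the chiral phase diagram at finite density to
a weak magnetic field, assuming only an ordinary $O(4)$ tricritical point. The
motion of the critical point to smaller $\mu$ and higher $T$, seen numerically in
Ref.~\cite{AT}, is universal for weak fields and light quarks. It is given by
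Eq.~(\ref{tcpshift}) in the chiral limit and by Eq.~(\ref{cepshift}) for small
quark masses. The inversion of the transition curves is universal as well. In the
chiral limit it occurs, to leading order, at the tricritical point in the field,
and the broken phase retreats on the first-order side. The two observations of
Ref.~\cite{AT} thus have a common origin in this regime, namely the suppression
of charged-pion fluctuations by the field.

IMC at finite density is usually traced to the Landau levels of the
quarks~\cite{preis,ruggieri}. At $T>0$, that mechanism starts at order $(eB)^2$.
In the chiral limit, the pions move the tricritical point at order $|eB|^{1/2}$
and the first-order line at order $|eB|^{3/2}$. Mean-field treatments therefore
miss the leading weak-field behavior, and a Taylor expansion in $B$ does not exist
there. The pion effects are suppressed by $1/N_c$, so the limits $B\to0$ and
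$N_c\to\infty$ do not commute.

The results have definite limits. The coupling $u$ decreases only
logarithmically, and the universal amplitudes are small; for example,
$X(1)=0.0063$. We do not claim that the pion loop accounts for the size of the
shifts found in Ref.~\cite{AT} at physical masses and $|eB|\sim5m_\pi^2$. For the
illustrative values $g=3.2$, $T=60$ MeV, $m_q=200$ MeV, and $m=150$ MeV, the ratio
of the two terms in Eq.~(\ref{compare}) is about $1/3$. These values lie outside
the static regime, and the estimate only suggests that both mechanisms matter at
the physical point. We have also not treated the second-order line at
$\lambda\gtrsim\sqrt b$, where the critical fluctuations are strongly coupled. Our
results therefore have no bearing on the decrease of $T_c$ at $\mu=0$ seen on the
lattice~\cite{bali}, or on the turning of the critical point in strong
fields~\cite{ruggieri}.

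The predictions can be tested without a sign problem. Since they follow from
Eq.~(\ref{lagr}) alone, they apply to a three-dimensional lattice $O(4)$ model
tuned to its tricritical point, with two components coupled to a background flux.
They also provide a benchmark for functional renormalization group calculations
at small fields. The crossing at the tricritical point and the
ratio~(\ref{quarter}) are the simplest tests, as they need no fitted constants.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flow equations}
\label{app:flow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

For completeness, we derive the known flow equations of the tricritical $O(N)$
model~\cite{stephen,pisarski,hager} in our normalization. In three dimensions,
the one-loop and figure-eight contributions to the effective potential are finite
in dimensional regularization. The first logarithm comes from the sunset diagram,
$-\frac1{12}\sum_{ijk}V_{ijk}^2I_{ijk}$, where $V_{ijk}$ are the third derivatives
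of the potential and, after subtraction,
\begin{equation}
I_{ijk}=\int d^3x\,\frac{e^{-(m_i+m_j+m_k)|{\bf x}|}}{(4\pi|{\bf x}|)^3}
=\frac1{16\pi^2}\left[\ln\frac\kappa{m_i+m_j+m_k}+{\rm const}\right]\;.
\end{equation}
The anomalous dimension of the field is of order $u^2$ and does not contribute at
this order. The effective potential is independent of $\kappa$ if
\begin{equation}
\kappa\frac{dV}{d\kappa}=\frac1{192\pi^2}\sum_{ijk}V_{ijk}^2\;.
\label{Vflow}
\end{equation}
For a background along $\sigma$, the nonzero vertices are
$V_{\sigma\sigma\sigma}=\phi(6\lambda+20u\phi^2)$ and
$V_{\sigma\pi\pi}=\phi(2\lambda+4u\phi^2)$. The latter occurs $3(N-1)$ times in
the sum, so
\begin{equation}
\sum_{ijk}V_{ijk}^2=12(N+2)\lambda^2\phi^2+48(N+4)\lambda u\phi^4
+16(3N+22)u^2\phi^6\;.
\end{equation}
Comparing powers of $\phi$ in Eq.~(\ref{Vflow}) gives
\begin{equation}
\kappa\frac{dr}{d\kappa}=\frac{N+2}{8\pi^2}\lambda^2\;,\qquad
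\kappa\frac{d\lambda}{d\kappa}=\frac{N+4}{\pi^2}\lambda u\;,\qquad
\kappa\frac{du}{d\kappa}=\frac{3N+22}{2\pi^2}u^2\;.
\end{equation}
For $N=4$, this is Eq.~(\ref{flow}). Dividing by the last equation gives
$d\ln\lambda/d\ln u=8/17$ and $dr/du=\frac3{68}\hat\lambda^2u^{-18/17}$, which
integrate to Eq.~(\ref{sol}).

In minimal subtraction, the flow equations are polynomial in $r$ and $\lambda$.
Dimensional analysis then allows only the higher-order terms listed below
Eq.~(\ref{flow}), and $r=\lambda=0$ is preserved to all orders. The field cannot
enter these equations, since gauge invariance and parity allow it to appear in
them only as $b^2$, which has dimension four.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Charged-pion loop}
\label{app:loop}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In units of $T$, the free energy density of a static complex field is
\begin{equation}
f_b=\frac b{2\pi}\sum_{n=0}^\infty\int\frac{dp_z}{2\pi}
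\ln\left[p_z^2+(2n+1)b+m^2\right]\;.
\end{equation}
The corresponding heat kernel is $(4\pi t)^{-3/2}\,bt/\sinh bt$, and so
$F=f_b-f_0$ is given by Eq.~(\ref{F}). Alternatively, the integral over $p_z$
gives $[(2n+1)b+m^2]^{1/2}$ in dimensional regularization, while
$f_0=-m^3/(6\pi)$. Hence
\begin{equation}
F=\frac{b^{3/2}}{\sqrt2\,\pi}\,\zeta\Big(-\frac12,w\Big)+\frac{m^3}{6\pi}\;,
\qquad w=\frac12+\frac{m^2}{2b}\;.
\end{equation}
This is the static part of the pion free energy of Ref.~\cite{agasian}; the
massless coefficient also appears in Ref.~\cite{boyack}. Using
$\partial_w\zeta(s,w)=-s\,\zeta(s+1,w)$, we find
\begin{equation}
F'=\frac{\sqrt b}{4\sqrt2\,\pi}\,\zeta\Big(\frac12,w\Big)+\frac m{4\pi}\;,\qquad
F''=-\frac{\zeta(\frac32,w)}{16\sqrt2\,\pi\sqrt b}+\frac1{8\pi m}\;.
\end{equation}
Eqs.~(\ref{cdef}), (\ref{gdef}), and~(\ref{X}) follow, with
$\zeta(s,\frac12)=(2^s-1)\zeta(s)$ for the numerical values.

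It remains to prove that $X$ is positive and increasing. Inserting Eq.~(\ref{F})
into Eq.~(\ref{dl}) and setting $\tau=m^2t$ gives
\begin{equation}
X(z)=\frac4{(4\pi)^{3/2}}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,e^{-\tau}
\left(1-\frac\tau3\right)K(z\tau)\;.
\end{equation}
We integrate the term proportional to $\tau/3$ by parts. There are no boundary
terms, since $K$ is bounded and $K(y)\simeq y^2/6$ for small $y$. The result is
\begin{equation}
X(z)=\frac2{3(4\pi)^{3/2}}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,e^{-\tau}
\left[7K(y)-2yK'(y)\right]_{y=z\tau}\;.
\label{Xint}
\end{equation}
Its leading term for small $z$ is the first limit in Eq.~(\ref{Xlim}), and in
particular $X(0)=0$. Applying $z\,d/dz$ to Eq.~(\ref{Xint}) replaces $K$ by
$k(y)=yK'(y)$, where
\begin{equation}
\frac{k(y)}{y^2}=\frac y{\sinh y}\cdot\frac{y\coth y-1}{y^2}
=\frac y{\sinh y}\sum_{j=1}^\infty\frac2{y^2+j^2\pi^2}\;.
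\end{equation}
Both factors on the right are positive and decreasing for $y>0$. Therefore $k>0$
and $yk'<2k$, so that $7k-2yk'>3k>0$. The integrand of $z\,dX/dz$ is thus positive
everywhere. It follows that $X$ is strictly increasing, and hence positive, for
all $z>0$.

\end{document}
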